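# A short proof of complete resource pooling for networks of battery swapping stations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sloothaak, Cruise, Shneer, Vlasiou and Zwart proved that local load balancing in a closed network of many-server stations causes state space collapse, so that on the diffusion scale the network behaves like a single station. Their proof uses fluid limits, hydrodynamic limits, multiplicative collapse and compact containment. We prove their theorem from one drift inequality and one application of Dynkin's formula. The proof also gives the rate $\log r/\sqrt r$, where $r$ is the number of vehicles. The diffusion limit and the convergence of the stationary distributions follow quickly.

## 1. The model and the results

References to numbered statements of [1] follow its arXiv version.

There are $S$ stations and $r$ vehicles. A vehicle that needs a battery can choose among a nonempty set $I$ of stations, which is drawn with probability $s_I>0$ from a fixed family $\mathcal I$. We assume that the network is **connected**: for every nonempty proper subset of the stations, some $I\in\mathcal I$ meets both that subset and its complement. Put

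$$p_i=\sum_{I\ni i}\frac{s_I}{|I|},\qquad p_*=\min_i p_i .$$

Then $\sum_i p_i=1$ and $p_*>0$. In the main model of [1], every $I$ is a pair. General sets give the extension described in [1, Remarks 2.1 and 4.2].

Fix $\lambda,\mu>0$ and $\beta,\gamma\in\mathbb R$, and let $n=\lambda r/\mu$. Station $i$ has $B_i$ spare batteries and $F_i$ charging points. These are integers satisfying

$$B_i=p_i(n+\beta\sqrt n)+o(\sqrt n),\qquad F_i=p_i(n+\gamma\sqrt n)+o(\sqrt n).\tag{1}$$

This is the provisioning rule of [1], with any rounding. We do not need the restriction $\gamma\le\beta$ imposed there.

Let $Q_i(t)$ be the number of batteries in need of charging at station $i$. In state $q$, the number of vehicles that are not waiting at a station is

$$L=r-\sum_i(q_i-B_i)^+ .$$

The process $Q$ is the Markov chain on the finite set $\{q\in\mathbb Z_+^S:L\ge0\}$ with the following transitions.

- **Arrivals.** For each $I\in\mathcal I$, at rate $\lambda Ls_I$, a coordinate $q_i$ that minimizes $q_i/p_i$ over $i\in I$ increases by one. Ties are broken evenly.
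- **Departures.** For each $i$, at rate $d_i=\mu\min(q_i,F_i)$, the coordinate $q_i$ decreases by one.

Define the scaled queue lengths, their spread, and the scaled total by

$$\hat Q_i=\frac{Q_i-p_in}{p_i\sqrt n},\qquad D=\max_{i,j}|\hat Q_i-\hat Q_j|,\qquad X=\sum_ip_i\hat Q_i .$$

We suppress the dependence on $r$ and take $r$ sufficiently large throughout. The letters $c,C$ denote positive constants that may change from line to line. They do not depend on $r$, time or the state. All $o(\cdot)$ terms are uniform in the state.

The main theorem is the following. Parts (a) and (b) are Theorem 4.5 of [1].

**Theorem 1 (state space collapse).** *Suppose that the initial vectors $\hat Q(0)$ are tight, as they are if they converge in distribution. Fix $T>0$. With probability tending to one as $r\to\infty$,*

$$D(t)\le C\big(D(0)-c\sqrt r\,t\big)^++C\,\frac{\log r}{\sqrt r}\qquad\text{for all }t\in[0,T].\tag{2}$$

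*In particular:*

*(a) If $K^r\to\infty$ and $K^r=o(\sqrt r)$, then $\sup_{K^r/\sqrt r\le t\le T}D(t)\to0$ in probability.*

*(b) If $D(0)\to0$ in probability, then $\sup_{0\le t\le T}D(t)\to0$ in probability.*

The next theorem contains Theorem 4.6 of [1], which also assumes that $D(0)\to0$ in probability. Let

$$m(u)=-\lambda(u-\beta)^+-\mu\min(u,\gamma).$$

**Theorem 2 (complete resource pooling).** *Suppose that $\hat Q(0)$ converges in distribution. Then $X\Rightarrow\xi$ in Skorokhod space, where*

$$d\xi=m(\xi)\,dt+\sqrt{2\mu}\,dZ.$$

*Here $\xi(0)$ has the limiting law of $X(0)$, and $Z$ is a standard Brownian motion independent of $\xi(0)$. The steady-state density of $\xi$ is*

$$\pi(u)\propto\exp\Big(\frac1\mu\int_0^um(s)\,ds\Big).\tag{3}$$

The limit is the same as for a single station. If $D(0)\to0$ in probability, the two theorems together give $\hat Q\Rightarrow(\xi,\dots,\xi)$.

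## 2. Previous work and what is new

The only earlier proof of Theorem 1(a) and (b) that I know is the one in [1]. It adapts the framework of Bramson [2] and of Dai and Tezcan [3]. After a fluid limit theorem (Appendix D of [1]), it passes through thirteen intermediate results (Appendix E). These show that randomly rescaled pieces of the path are almost Lipschitz, identify their hydrodynamic limits, deduce multiplicative collapse, and remove the multiplicative factor by proving compact containment.

More direct methods are known for other models, and I use ideas from them.

- Hajek [4] showed that bounded jumps and negative drift give exponential bounds. Lemma 5 below is his argument with a moving barrier.
- Eryilmaz and Srikant [5] proved steady-state collapse for join-the-shortest-queue using the Euclidean distance to the diagonal. Our function $W$ is a weighted version of that distance. The passage from the drift of $f^2$ to that of $f$ also follows them.
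- Shah, Tsitsiklis and Zhong [6] used a Lyapunov maximal inequality to strengthen multiplicative collapse to full collapse in bandwidth-sharing networks.
- Related balance estimates were proved by Peres, Talwar and Wieder [7] for balls and bins on a graph, and by Atar, Keslassy and Mendelson [8] for time-varying parallel queues.

These results do not cover the present model. Because the network is closed, the balancing force of the arrivals is proportional to $L$. It vanishes when all vehicles are waiting, so the distance to the diagonal can be large without having negative drift.

**What is new** is a Lyapunov function that corrects for this with one extra term and satisfies a drift inequality in *every* state (Lemma 4). No prior control of the process is then needed, which removes the fluid limit and the compact containment argument. A single maximal inequality (Lemma 5) covers both the initial transient and the rest of $[0,T]$, which removes the hydrodynamic limits and multiplicative collapse. Section 3 is the entire proof of Theorem 1, and its only outside tool is Dynkin's formula for a finite Markov chain.

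There are two by-products. One is the rate in (2). The other is the following steady-state result. The performance limits in it are stated in [1, Corollary 4.7]. They require an interchange of the limits $t\to\infty$ and $r\to\infty$, which the arXiv version of [1] proves only for $S=1$.

**Corollary 3 (steady state).** *Let $\zeta$ have density $\pi$. In stationarity, $\mathbb ED\le C/\sqrt r$ and $\hat Q\Rightarrow(\zeta,\dots,\zeta)$. At every station:*

- *the probability that an arriving vehicle waits tends to $\mathbb P(\zeta>\beta)$;*
- *$\sqrt r$ times the mean waiting time tends to $\mathbb E(\zeta-\beta)^+/\sqrt{\lambda\mu}$;*
- *the utilizations of the charging points and of the batteries tend to one.*

## 3. Proof of Theorem 1

Let $\mathcal G$ be the generator of $Q$. Thus $\mathcal Gg$ is the sum, over all transitions, of the rate times the increment $\Delta g$. By (1), the total transition rate is at most $3\lambda r$.

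For a state $q$, define the loads, their weighted mean, and the deviations from that mean:

$$x_i=\frac{q_i}{p_i},\qquad \bar x=\sum_ip_ix_i=\sum_iq_i,\qquad y_i=x_i-\bar x .$$

With $\delta=p_*/3$, let

$$W=\Big(\sum_ip_iy_i^2\Big)^{1/2},\qquad V=(\delta r-L)^+ .$$

So $W$ measures imbalance, and $V$ measures a shortage of vehicles on the road. Since $\sum_ip_iy_i=0$ and $|y_i|\le W/\sqrt{p_*}$,

$$W\le\max_iy_i-\min_iy_i=\sqrt n\,D\le\frac{2W}{\sqrt{p_*}} .\tag{4}$$

**Lemma 4.** *There is a constant $A>0$ such that $f=\sqrt{W^2+AV^2}$ satisfies, in every state,*

$$\mathcal G(f^2)\le r\,(C-cf).$$

*Proof.* **The drift of $W^2$.** We have $W^2=\sum_iq_i^2/p_i-(\sum_iq_i)^2$. Changing $q_i$ by $\pm1$ therefore changes $W^2$ by $\pm2y_i+1/p_i-1$. Hence

$$\mathcal G(W^2)\le2\lambda L\sum_Is_I\min_Iy\;-\;2\sum_id_iy_i\;+\;Cr.$$

Consider the first sum. The average of $y$ over $I$ is at least $\min_Iy+(\max_Iy-\min_Iy)/|I|$. These averages, weighted by $s_I$, sum to $\sum_ip_iy_i=0$. So, with $\kappa=\min_Is_I/|I|$,

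$$\sum_Is_I\min_Iy\le-\kappa\sum_I\Big(\max_Iy-\min_Iy\Big)\le-\kappa W .$$

The last step uses (4) and the fact that the intervals $[\min_Iy,\max_Iy]$ cover $[\min_iy_i,\max_iy_i]$. Indeed, an uncovered point would split the stations into two groups that no $I$ joins.

Consider the second sum. By (1), $d_i=\mu p_i\min(x_i,n)+o(r)$. Moreover,

$$\sum_ip_i\min(x_i,n)\,y_i=\sum_ip_i\big(\min(x_i,n)-\min(\bar x,n)\big)(x_i-\bar x)\ge0,$$

because every term on the right is nonnegative. Altogether,

$$\mathcal G(W^2)\le-2\kappa\lambda LW+o(r)\,W+Cr.\tag{5}$$

**The drift of $V^2$.** Suppose $V>0$. Then $L<\delta r<r$, so some station has $q_i>B_i$. Each departure from it raises $L$ by one, and these departures occur at rate at least

$$\mu\min(B_i,F_i)=p_i\lambda r+o(r)\ge2\delta\lambda r .$$

Only arrivals can lower $L$. They lower it by at most one and occur at rate $\lambda L<\delta\lambda r$. Thus $\mathcal GL\ge\delta\lambda r$ whenever $V>0$.

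In any state, the value of $V$ after a transition is at most $|V-\Delta L|$, and $|\Delta L|\le1$. Therefore

$$\mathcal G(V^2)\le-2V\,\mathcal GL+Cr\le-2\delta\lambda rV+Cr.\tag{6}$$

**Combining the two.** Since $0\le q_i\le B_i+r$, we have $W\le Hr$ for a constant $H$. Hence

$$LW\ge(\delta r-V)W\ge\delta rW-HrV.$$

Insert this in (5), and add (6) multiplied by $A=1+\kappa H/\delta$. The result is

$$\mathcal G(f^2)\le-\big(2\kappa\delta\lambda-o(1)\big)rW-2\delta\lambda rV+Cr.$$

The lemma follows because $f\le W+\sqrt A\,V$. ∎

**Lemma 5.** *There are constants $\theta,v>0$ such that, for every initial law and all $T,z>0$,*

$$\mathbb P\Big(f(Q(t))\ge\big(f(Q(0))-vrt\big)^++z\ \text{ for some }t\le T\Big)\le(1+CrT)\,e^{-\theta z}.$$

*Proof.* The function $W$ is a fixed seminorm of $q$, and $|\Delta V|\le1$. By the triangle inequality, $|\Delta f|\le J$ for a constant $J$.

Since $2f\Delta f\le\Delta(f^2)$, Lemma 4 gives $2f\,\mathcal Gf\le r(C-cf)$. So there are constants $b,v>0$ such that $\mathcal Gf\le-2vr$ whenever $f\ge b$.

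Fix $\theta\in(0,1/J]$ with $3\lambda\theta J^2\le v$. Recall that $e^u-1\le u+u^2$ for $|u|\le1$. In states with $f\ge b$, this gives

$$\mathcal Ge^{\theta f}\le e^{\theta f}\big(\theta\,\mathcal Gf+3\lambda r\,\theta^2J^2\big)\le-\theta vr\,e^{\theta f}.$$

In states with $f<b$, the function $e^{\theta f}$ is at most $e^{\theta(b+J)}$ both before and after a transition. Hence, in every state,

$$\mathcal Ge^{\theta f}+\theta vr\,e^{\theta f}\le Cr.\tag{7}$$

Condition on $Q(0)$, and put

$$h(t)=\big(f(Q(0))-vrt\big)^+,\qquad Y(t)=e^{\theta(f(Q(t))-h(t))}.$$

Then $Y(0)=1$. Since $h\ge0$ and $-h'\le vr$, inequality (7) bounds the drift of $Y$:

$$e^{-\theta h}\big(\mathcal Ge^{\theta f}-\theta h'e^{\theta f}\big)\le Cr .$$

Let $\tau$ be the first time at which $Y\ge e^{\theta z}$. By Dynkin's formula,

$$e^{\theta z}\,\mathbb P(\tau\le T)\le\mathbb E\,Y(\tau\wedge T)\le1+CrT.\qquad∎$$

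*Proof of Theorem 1.* By (1),

$$r-L(Q(0))\le C\sqrt r\,\big(1+\max_i|\hat Q_i(0)|\big).$$

Tightness therefore gives $V(Q(0))=0$ with probability tending to one. On that event, (4) gives $f(Q(0))\le\sqrt n\,D(0)$. It also gives $\sqrt n\,D(t)\le Cf(Q(t))$ for all $t$. Now Lemma 5 with $z=(2/\theta)\log r$ yields (2).

The first term on the right of (2) vanishes for all $t\ge K^r/\sqrt r$ unless $D(0)>cK^r$. By tightness, the probability of this exception tends to zero, which proves (a). The same term is always at most $CD(0)$, which proves (b). ∎

## 4. Proof of Theorem 2

As in [1], this is the usual martingale argument for many-server queues (see [9]). We use two textbook facts.

- **Martingale central limit theorem** [10, Theorem 7.1.4]. Let $M^r$ be square-integrable martingales that start at $0$ and whose jumps are bounded by constants tending to zero. Suppose that $\langle M^r\rangle$ is continuous and that $\langle M^r\rangle_t\to2\mu t$ in probability for each $t$. Then $M^r\Rightarrow\sqrt{2\mu}\,Z$.
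- **Ergodicity of one-dimensional diffusions** [11, §V.54]. If $m$ is Lipschitz and the right side of (3) is integrable, then $\pi$ is the unique stationary law of $\xi$, and the law of $\xi(t)$ converges to it as $t\to\infty$.

Our $m$ is Lipschitz and satisfies $u\,m(u)\le C-cu^2$. So the second fact gives the steady-state density.

For the process limit, we may assume that the initial states are deterministic and that $\hat Q(0)$ converges. The general case follows by conditioning on the initial state, using Skorokhod representation and bounded convergence.

The process $X$ jumps by $1/\sqrt n$ at rate $a=\lambda L$, and by $-1/\sqrt n$ at rate $d=\sum_id_i$. By (1),

$$a=\mu n-\lambda\sqrt n\sum_ip_i(\hat Q_i-\beta)^++o(\sqrt n),\qquad d=\mu n+\mu\sqrt n\sum_ip_i\min(\hat Q_i,\gamma)+o(\sqrt n).$$

Since $\mathcal GX=(a-d)/\sqrt n$ and $|\hat Q_i-X|\le D$, it follows that

$$|\mathcal GX-m(X)|\le CD+o(1),\qquad\Big|\frac{a+d}n-2\mu\Big|\le\frac{C(1+|X|+D)}{\sqrt n}.\tag{8}$$

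Write

$$X(t)=X(0)+M(t)+R(t)+\int_0^tm(X(s))\,ds,$$

where $R(t)=\int_0^t(\mathcal GX-m(X))\,ds$. Then $M$ is a martingale with jumps $\pm1/\sqrt n$ and

$$\langle M\rangle_t=\int_0^t\frac{a+d}{n}\,ds\le3\mu t .$$

Fix $T$. Integrating (2) shows that, with probability tending to one,

$$\int_0^TD(t)\,dt\le \frac{C\,(D(0)^2+T\log r)}{\sqrt r}.$$

By (8), $\sup_{[0,T]}|R|\to0$ in probability. Doob's inequality shows that $\sup_{[0,T]}|M|$ is tight, and Gronwall's inequality then shows that $\sup_{[0,T]}|X|$ is tight. The second estimate in (8) now gives $\langle M\rangle_t\to2\mu t$ in probability. Hence

$$X(0)+M+R\Rightarrow\xi(0)+\sqrt{2\mu}\,Z .$$

Consider the map sending a path $w$ to the solution of $u(t)=w(t)+\int_0^tm(u(s))\,ds$. By Gronwall's inequality, it is Lipschitz for the uniform norm on each $[0,T]$. The limit above has continuous paths, so the continuous mapping theorem gives $X\Rightarrow\xi$. ∎

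**The explicit density.** Let $\gamma\le\beta$ and $\sigma=\sqrt{\mu/\lambda}$. Write $\phi$ and $\Phi$ for the standard normal density and distribution function. Then (3) reads

$$\pi(u)\propto\begin{cases}\phi(u),&u<\gamma,\\ \phi(\gamma)\,e^{-\gamma(u-\gamma)},&\gamma\le u<\beta,\\ \phi(\gamma)\,e^{-\gamma(u-\gamma)-(u-\beta)^2/(2\sigma^2)},&u\ge\beta.\end{cases}$$

The three pieces have masses

$$\Phi(\gamma),\qquad\phi(\gamma)\,\frac{1-e^{-\gamma(\beta-\gamma)}}{\gamma},\qquad\sigma\,\phi(\gamma)\,e^{-\gamma(\beta-\gamma)}\,\frac{\Phi(-\sigma\gamma)}{\phi(\sigma\gamma)},$$

where the second is read as $\phi(0)\beta$ if $\gamma=0$. Dividing by $\Phi(\gamma)$ gives the weights $r_1,r_2,r_3$ of [1, Theorems 3.4 and 4.6]. (In Theorem 4.6, the factor $\Phi(\gamma)^{-1}$ in $r_2$ is misprinted as $\Phi(\gamma)$.)

## 5. Proof of Corollary 3

This section is not needed for Theorems 1 and 2.

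The empty state is reachable from every state, so $Q$ has a unique stationary law. Under it, $\mathbb E\,\mathcal Gg=0$ for every function $g$. Lemma 4 gives $\mathbb Ef\le C$, and (4) then gives $\mathbb ED\le C/\sqrt r$.

In every state $|X|\le C\sqrt r$, so $|X|D\le Cf$ by (4). Using (8) and $u\,m(u)\le C-cu^2$, we get

$$\mathcal G(X^2)=2X\,\mathcal GX+\frac{a+d}n\le C-cX^2+Cf .$$

Thus $\mathbb EX^2\le C$, and the stationary vectors $\hat Q$ are tight.

Take any subsequence along which they converge in distribution, and apply Theorem 2 along it to the stationary processes. The law of $\xi(t)$ is then the same for all $t$, so it must be $\pi$. Together with the two moment bounds, this gives

$$\hat Q\Rightarrow(\zeta,\dots,\zeta),\qquad\mathbb E(\hat Q_i-\beta)^+\to\mathbb E(\zeta-\beta)^+ .$$

In particular, $Q_i/(p_in)\to1$ in probability. So the utilizations $\min(Q_i,F_i)/F_i$ and $Q_i/\max(Q_i,B_i)$ tend to one in $L^1$, and so does $d_i/(\mu p_in)$.

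A vehicle arriving at station $i$ waits exactly when it finds $Q_i\ge B_i$. For each $k$, the jumps of $Q_i$ from $k$ to $k+1$ and from $k+1$ to $k$ alternate, so they have the same long-run rate. Summing over $k$, vehicles arrive at station $i$ at rate $\mathbb Ed_i$, and those that must wait arrive at rate $\mathbb E[d_i\mathbf 1\{Q_i>B_i\}]$. Since $\zeta$ has no atoms, the waiting probability satisfies

$$\frac{\mathbb E[d_i\mathbf 1\{Q_i>B_i\}]}{\mathbb Ed_i}\to\mathbb P(\zeta>\beta).$$

By Little's law, the mean waiting time is

$$\frac{\mathbb E(Q_i-B_i)^+}{\mathbb Ed_i}=\frac{\mathbb E(\zeta-\beta)^++o(1)}{\mu\sqrt n}=\frac{\mathbb E(\zeta-\beta)^++o(1)}{\sqrt{\lambda\mu r}} .\qquad∎$$

This agrees with the order $1/\sqrt r$ derived for one station in [1, §3.3]. The division by $\sqrt r$ in the statement of [1, Corollary 4.7] should be a multiplication.

## References

1. F. Sloothaak, J. Cruise, S. Shneer, M. Vlasiou and B. Zwart. Complete resource pooling of a load-balancing policy for a network of battery swapping stations. *Queueing Systems* 99 (2021), 65–120. arXiv:1902.04392.
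2. M. Bramson. State space collapse with application to heavy traffic limits for multiclass queueing networks. *Queueing Systems* 30 (1998).
3. J. G. Dai and T. Tezcan. State space collapse in many-server diffusion limits of parallel server systems. *Mathematics of Operations Research* 36 (2011), 271–320.
4. B. Hajek. Hitting-time and occupation-time bounds implied by drift analysis with applications. *Advances in Applied Probability* 14 (1982), 502–525.
5. A. Eryilmaz and R. Srikant. Asymptotically tight steady-state queue length bounds implied by drift conditions. *Queueing Systems* 72 (2012), 311–359. arXiv:1104.0327.
6. D. Shah, J. N. Tsitsiklis and Y. Zhong. Qualitative properties of $\alpha$-fair policies in bandwidth-sharing networks. *Annals of Applied Probability* 24 (2014), 76–113.
7. Y. Peres, K. Talwar and U. Wieder. Graphical balanced allocations and the $(1+\beta)$-choice process. *Random Structures & Algorithms* 47 (2015), 760–775.
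8. R. Atar, I. Keslassy and G. Mendelson. Subdiffusive load balancing in time-varying queueing systems. *Operations Research* 67 (2019), 1678–1698.
9. G. Pang, R. Talreja and W. Whitt. Martingale proofs of many-server heavy-traffic limits for Markovian queues. *Probability Surveys* 4 (2007), 193–267.
10. S. N. Ethier and T. G. Kurtz. *Markov Processes: Characterization and Convergence.* Wiley, 1986.
11. L. C. G. Rogers and D. Williams. *Diffusions, Markov Processes and Martingales, Volume 2: Itô Calculus.* Second edition, Cambridge University Press, 2000.
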